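\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Short proofs in the linear theory of the vortex]{The degree-one vortex in the abelian Yang--Mills--Higgs model: Short proofs in the linear theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

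\begin{document}

\begin{abstract}
We give short proofs of the two main theorems in the linear theory of the self-dual degree-one vortex, due to L\"uhrmann, Palacios, Pusateri, Schlag and Shahshahani: the construction of the distorted Fourier transform with the asymptotics of its basis, and the transference estimate. No numerics are used, since the absence of a threshold resonance follows from a Pohozaev identity. The transform comes from a polar decomposition and two Volterra equations valid at all frequencies. The transference estimate reduces to one integration by parts at a fixed time, and it holds without time derivatives of the forcing term. One derivative bound in the original statement of the first theorem cannot hold as printed, and we prove it in corrected form.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{I,II,III}, L\"uhrmann, Palacios, Pusateri, Schlag and Shahshahani proved that the degree-one vortex of the self-dual abelian Yang--Mills--Higgs model is asymptotically stable under equivariant perturbations. The second paper supplies the linear theory. We reprove its two main theorems, \cite[Theorems 1.2 and 1.3]{II}, starting from the vortex equations and using no result of that series.

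\subsection{The vortex and the linearized operator}
The vortex is the static solution $(e^{i\theta}U(r),a(r)\,d\theta)$, where
\begin{equation}\label{bog}
U'=\frac{1-a}{r}U,\qquad a'=\frac r2(1-U^2),\qquad U(0)=a(0)=0,\quad U(\infty)=a(\infty)=1.
\end{equation}
We use the following classical facts \cite{JT}. One has $0<U<1$ for $r>0$. The quotients $U/r$ and $a/r^2$ are smooth functions of $r^2$, and $U'(0)>0$. The functions $1-U$ and $1-a$, hence all their derivatives, are $O(e^{-3r/4})$ at infinity. In particular $U$ and $a$ increase, and $da$ is a probability measure.

The linearized operator in Stuart's gauge is $\bM=\diag(\bL,\bL)$, acting on radial functions, with
\[
\bL=\begin{pmatrix}-\Delta+\frac{(1-a)^2}{r^2}-\frac{a'}r+U^2&-2U'\\ -2U'&-\Delta+\frac1{r^2}+U^2\end{pmatrix}.
\]
On $\R^2$ this reads
\begin{equation}\label{V0}
e^{i\theta}\bL f=(-\Delta+1+\mathbf V_0)(e^{i\theta}f),\qquad |\mathbf V_0|\lesssim\jap r^{-2},
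\end{equation}
and $\bL$ is selfadjoint on $\{f:e^{i\theta}f\in H^2\}$. We write $P_c$ for the projection onto the continuous subspace of $\bM$ or $\bL$.

Throughout, $\|\cdot\|$ is the norm of $L^2(r\,dr)$, $L^2(k\,dk)$ or $L^2(\R^2)$, according to the variable, and $\jap D=\sqrt{1-\Delta}$. A \emph{symbol} is a function whose derivatives $(r\partial_r)^m(k\partial_k)^n$, $m,n\ge0$, are all bounded in the region considered. Constants may depend on the number of derivatives.

\subsection{Main results}

\begin{theorem}[Distorted Fourier transform]\label{thmF}
There is a real $2\times2$ matrix $E(r,k)$ such that, with $\mathbf E=\diag(E,E)$, the operators
\[
\widetilde\cF g(k)=\tilde g(k)=\int_0^\infty\mathbf E(r,k)^tg(r)\,r\,dr,\qquad
\widetilde\cF^{-1}h(r)=\int_0^\infty\mathbf E(r,k)h(k)\,k\,dk,
\]
extended to $L^2$ by continuity, have the following properties.
\begin{enumerate}
\item[(i)] $\widetilde\cF(\bM g)=\jap k^2\tilde g$.
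\item[(ii)] $\widetilde\cF^{-1}\widetilde\cF=P_c$.
\item[(iii)] $\|\tilde g\|=\|P_cg\|$.
\item[(iv)] For $rk\le1$, with $\ell(k)=\log(2+k)/\jap{\log k}$,
\begin{equation}\label{small}
E=\begin{pmatrix}\frac{kr}{\jap r}\phi_{1,1}&\frac{\ell(k)}{\jap k}\frac{r\log(2+r)}{\jap r}\phi_{2,1}\\[1ex]
\frac{kr^3}{\jap r^2}\phi_{1,2}&\ell(k)\jap k\frac r{\jap r^2}\big(1+(rk)^2\log(2+r)\big)\phi_{2,2}\end{pmatrix},
\end{equation}
where $|(k\partial_k)^n\phi_{i,j}|\lesssim1$ for all $n\geq 0$. More precisely,
\begin{equation}\label{small2}
E=\frac1{\jap k}\begin{pmatrix}c_1\frac r{\jap r}\sigma_1&c_2\frac{r\log(2+r)}{\jap r}\sigma_3\\[1ex]
c_1\frac{r^3}{\jap r^2}\sigma_2&c_2\big(\frac r{\jap r^2}\sigma_4+k^2r\log(2+r)\sigma_5\big)\end{pmatrix},
\qquad |(r^{-1}\partial_k)^n\sigma_i|\lesssim1 .
\end{equation}
Here $c_1(k)\simeq k\jap k$ and $c_2(k)\simeq\ell(k)$. For $n\ge1$ they satisfy $|(k\partial_k)^nc_1|\lesssim c_1$ and $|(k\partial_k)^nc_2|\lesssim c_2^2$.
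\item[(v)] For $rk\ge1$ there are symbols $\psi_{i,j}^\pm(r,k)$ such that
\[
E=\sum_\pm e^{\pm irk}\begin{pmatrix}\frac{k^{1/2}}{r^{1/2}\jap k}\psi^\pm_{1,1}&\frac{r^{1/2}}{\jap rk^{1/2}\jap k}\psi^\pm_{2,1}\\[1ex]
\frac{r^{1/2}}{\jap rk^{1/2}\jap k}\psi^\pm_{1,2}&\frac{k^{1/2}}{r^{1/2}\jap k}\psi^\pm_{2,2}\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{II}, with derivatives of all orders and with one correction. There the bound on $(r^{-1}\partial_k)^n$ is asserted for the functions $\phi_{i,j}$ in \eqref{small}. Remark~\ref{remfalse} shows that no choice of $E$ has that property. The bound becomes true once the exact normalizing factors $c_j$ are taken out, as in \eqref{small2}.

\begin{theorem}[Transference]\label{thmT}
Let $2\le p<\infty$. Suppose that $(\partial_t^2+\bM)P_cv=P_cF$ on $[0,T]$, with $(P_cv,P_c\partial_tv)(0)=(f_0,f_1)$. For $*\in\{\Re,\Im\}$ let
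\[
g_*(t)=e^{-it\jap D}(2i\jap D)^{-1}(\partial_t+i\jap D)u_*(t),
\]
where $u_{\Re}$ and $u_{\Im}$ are the real and imaginary parts of $e^{i\theta}P_cv$. Then, for $0\le t\le T$ and with a hat denoting the Fourier transform on $\R^2$,
\begin{equation}\label{main}
\begin{aligned}
\sum_*\|\jap\xi^2\nabla_\xi\hat g_*(t)\|\lesssim_p{}&\|\jap xe^{i\theta}f_0\|_{H^2}+\|\jap xe^{i\theta}f_1\|_{H^1}\\
&+\sum_*\Big(\|g_*(t)\|_{H^2}+t\|\jap D^2e^{it\jap D}g_*(t)\|_{L^p}\Big)\\
&+\|\jap x\jap D(e^{i\theta}F)\|_{L^1_s([0,t];L^2)}+\|s\jap x\jap D(e^{i\theta}F)\|_{L^2_s([0,t];L^2)}.
\end{aligned}
\end{equation}
\end{theorem}

This implies \cite[Theorem 1.3]{II}. The right-hand side there contains all the terms above, together with norms of $F(0)$, $F(t)$, $\partial_sF$ and $\partial_s^2F$.

\subsection{Outline of the proofs of Theorems \ref{thmF} and \ref{thmT}}
The operator $\bL$ factors as $\cB^*\cB$, and $\cB\cB^*$ is diagonal. The only spectral fact we need is that its entry $-\Delta+U^2$ has no radial threshold resonance. This is verified in \cite{I} by interval arithmetic. Here it follows from the inequality $\int_0^\infty a(1-a)\,dr/r<\frac12$, which we prove in three lines.

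The polar decomposition of $\cB$ carries the two scalar eigenfunction expansions over to $\bL$, so no matrix Green's function is needed. Both scalar equations have the form $(r\partial_r)^2\varphi=(q-r^2k^2)\varphi$ with $q$ a symbol. One Volterra equation at each end therefore serves both equations and all $k$, in place of the eight constructions in \cite{II}. The two solutions are matched at $r\simeq1/k$.

For Theorem~\ref{thmT} we freeze the time. One integration by parts, \eqref{ibp}, expresses the flat Lorentz boost through the distorted one, with kernels formed directly from $E$. Plancherel's theorem and the inequalities of Schur and Hardy bound these kernels. The equation enters only once, through Duhamel's formula for the distorted profile. Since the differential operator $\cB$ takes the place of $\bL^{1/2}$, we need no pseudodifferential calculus.

\subsection{Related works}
The closest work is \cite{II}. From it we take the plan of comparing flat and distorted boosts, the zero-energy solution $rU$, the logarithmic Hardy inequality, and the use of Plancherel's theorem in time to prove a smoothing estimate of Kato's type \cite{Kato}. That paper also mentions, formally, that the transform could be pulled back from the partner operator, but then proceeds differently. We do not reprove its dispersive and local decay estimates.

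The diagonal partner operator appears in \cite{AGG}, and the use of the polar decomposition is the commutation method of \cite{Deift}. The scalar theory follows the standard pattern for perturbed Bessel operators \cite{GZ,KST,HKT}, and Lemma~\ref{low} is the familiar low-energy expansion in two dimensions. Rescaling the Jost equation by $k$ is also standard, see for instance \cite{KSW}. Flat and distorted vector fields were compared earlier in \cite{CGV,DK,Stewart,KSW}.

The quantity $2I$ in Lemma~\ref{zero} is the integral in the Newton--Set\^o bound on the number of radial bound states \cite{Seto,CKMW}. Pohozaev identities for vortices are well known, see for instance \cite{Ohashi}. To our knowledge they have not been used before to estimate that integral.

\subsection{Organization of the paper}
Theorem~\ref{thmF} is proved in Section~\ref{secF} and Theorem~\ref{thmT} in Section~\ref{secT}. Since $\bM$ consists of two copies of $\bL$, we work with $\bL$ throughout.

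\section{Spectral and Distorted Fourier Theory}\label{secF}

\subsection{The partner operator}
Let
\[
\cB=\begin{pmatrix}\partial_r-\frac{1-a}r&U\\U&\partial_r+\frac1r\end{pmatrix},\qquad
\cB^*=\begin{pmatrix}-\partial_r-\frac{2-a}r&U\\U&-\partial_r\end{pmatrix}.
\]
Multiplying out and using \eqref{bog}, we find $\cB^*\cB=\bL$ and $\cB\cB^*=\cL:=\diag(1+\cH_1,1+\cH_2)$, where
\[
\cH_j=-\Delta+\frac{q_j}{r^2},\qquad q_1=(2-a)^2-ra',\qquad q_2=-2ra'.
\]
To identify the domains, attach the factor $e^{i\theta}$ to both components of $f$, and the factors $e^{2i\theta}$ and $1$ to the components of $\cB f$. Then $\cB$ becomes $\diag(\partial_1+i\partial_2,\partial_1-i\partial_2)$ plus a matrix that is smooth on $\R^2$ and bounded with all its derivatives. Thus $\cB$ and $\cB^*$ are closed and mutually adjoint on $H^1$, and the two factorizations hold on $H^2$.

The operators $\cH_1$ and $\cH_2$ are decaying perturbations of $-\Delta$ on the angular modes $2$ and $0$, so their essential spectrum is $[0,\infty)$. Moreover $\ker\cL=0$, because $1+q_j/r^2>0$.

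The functions $q_j$ are symbols, and the equation $\cH_j\varphi=k^2\varphi$ reads
\begin{equation}\label{ode}
(r\partial_r)^2\varphi=(q_j-r^2k^2)\varphi .
\end{equation}
We put
\[
W[f,g]=r(fg'-f'g),\qquad |f|_*=|f|+|rf'|,\qquad w_1=\frac{r^2}{\jap r},\qquad w_2=\log(2+r),
\]
and drop the index $j$ when both cases are treated together.

\subsection{Solutions at zero energy}

\begin{lemma}\label{zero}
For $k=0$, equation \eqref{ode} has a real solution $\varphi^0_j$ with $|\varphi_j^0|_*\simeq w_j$.
\end{lemma}

\begin{proof}
For $j=1$ take $\varphi^0_1=rU$, whose logarithmic derivative is $(2-a)/r$.

For $j=2$ the equation is $(r\varphi')'=-2a'\varphi$. Let $\varphi$ be the regular solution, given by
\[
\varphi(r)=1-2\int_0^r\log(r/s)\,\varphi(s)\,da(s).
\]
Gronwall's inequality gives $|\varphi|\lesssim w_2$. Hence $r\varphi'=\gamma+O(e^{-r/2})$ with $\gamma=-2\int\varphi\,da$. Since $|\varphi|_*$ never vanishes, it suffices to show that $\gamma\neq0$.

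Suppose $\gamma=0$. Then $\varphi$ is bounded, and integration by parts gives $\int(\varphi')^2r\,dr=2\int\varphi^2da$. Also $\varphi$ has mean zero for $da$. So, by Cauchy--Schwarz,
\[
\int\varphi^2da=\iint_{s<r}\big(\varphi(r)-\varphi(s)\big)^2da(s)\,da(r)\le I\int(\varphi')^2r\,dr,
\]
where
\[
I=\iint_{s<r}\log(r/s)\,da(s)\,da(r)=\int_0^\infty a(1-a)\frac{dr}r .
\]
This forces $I\ge\frac12$. We show that in fact $I<\frac12$.

Let $h=-2\log U>0$, so that \eqref{bog} becomes $rh'=-2(1-a)$ and $2a'=r(1-e^{-h})$. Let $P(h)=\int_0^h(1-e^{-y})\,dy$. Then $r^2\partial_rP(h)=-4(1-a)a'$, and integrating by parts gives the Pohozaev identity
\[
\int_0^\infty P(h)\,r\,dr=2\int(1-a)\,da=1 .
\]
Since $1-e^{-y}$ is strictly concave, $h(1-e^{-h})<2P(h)$. Therefore
\[
I=-\frac12\int_0^\infty ah'\,dr=\frac12\int h\,da=\frac14\int_0^\infty h(1-e^{-h})\,r\,dr<\frac12 .\qedhere
\]
\end{proof}

\subsection{Solving from the two ends}

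\begin{lemma}\label{reg}
Equation \eqref{ode} has a solution $\varphi_j(r,k)$ that is even and entire in $k$, real for real $k$, and satisfies
\begin{align}
|\varphi_j-\varphi_j^0|_*&\lesssim|rk|^2w_j&&\text{for }|rk|\le2,\label{reg1}\\
|\partial_r^m\partial_k^n\varphi_j|&\lesssim r^{n-m}w_j&&\text{for }|rk|\le1.\label{reg2}
\end{align}
\end{lemma}

\begin{proof}
Let $K(\cdot,s)$ solve \eqref{ode} for $k=0$, with $K=0$ and $r\partial_rK=1$ at $r=s$. We claim that
\[
|K(r,s)|_*\lesssim\frac{r\,w(r)}{s\,w(s)},\qquad s\le r .
\]
For $j=1$ the function $y=rU\simeq w_1$ increases, and
\[
0\le K=y(r)y(s)\int_s^r\frac{d\tau}{\tau y(\tau)^2}\le\frac{y(r)}{y(s)}\log\frac rs,\qquad r\partial_rK=(2-a)K+\frac{y(s)}{y(r)} .
\]
For $j=2$, Gronwall's inequality gives $|K|_*\le\exp\int_s^r(1+|q_2|)\,d\tau/\tau\le e^2r/s$, and $w_2$ increases. This proves the claim.

Now solve $\varphi=\varphi^0-k^2\int_0^rK(r,s)\varphi(s)\,s\,ds$ by iteration. The $n$th term is bounded in $|\cdot|_*$ by $Cw(r)(C|rk|^2)^n/n!$, which gives \eqref{reg1}. By \eqref{ode}, it follows that $|\partial_r^m\varphi|\lesssim r^{-m}w$ for $|rk|\le2$. Cauchy's estimates on discs of radius $1/r$ give \eqref{reg2}.
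\end{proof}

The functions $e^{2i\theta}\varphi_1$ and $\varphi_2$ are bounded near the origin, hence smooth there. So $\varphi_j$ satisfies the boundary condition of $\cH_j$.

\begin{lemma}\label{jost}
For $\Re k>0$ and $\Im k\ge0$, equation \eqref{ode} has a solution $\Psi_j=(rk)^{-1/2}e^{irk}m_j(r,k)$ such that $\Psi_j$ and $\partial_r\Psi_j$ are continuous in $k$, and $m_j\to1$, $\partial_rm_j\to0$ as $r\to\infty$. For real $k$ and any $\delta>0$, the function $rk(m_j-1)$ is a symbol on $\{rk\ge\delta\}$.
\end{lemma}

\begin{proof}
We solve
\[
m(r,k)=1+\int_r^\infty\frac{e^{2ik(s-r)}-1}{2ik}\,\frac{q(s)-\frac14}{s^2}\,m(s,k)\,ds
\]
by iteration. The first factor is at most $1/|k|$ in modulus, which gives the first statement. For $k>0$ substitute $s=r+y/k$. With $y_0=0$, the $n$th term becomes
\[
\int_{0<y_1<\dots<y_n}\prod_{l=1}^n\frac{e^{2i(y_l-y_{l-1})}-1}{2i}\,Q(r,k,y_l)\,dy,\qquad Q=\frac{q(r+y/k)-\frac14}{(rk+y)^2}.
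\]
Since $q$ is a symbol, each derivative of $Q$ in $r\partial_r$ and $k\partial_k$ is $O((rk+y)^{-2})$, uniformly in $y>0$. A derivative of order $N$ of the $n$th term is therefore at most $n^N(C_N/rk)^n/n!$. Now sum over $n\ge1$.
\end{proof}

\subsection{The spectral measure}
For $k>0$ we have $W[\Psi_j,\overline\Psi_j]=-2i$, and so
\[
\varphi_j=2\Re(\alpha_j\Psi_j),\qquad\alpha_j(k)=\tfrac i2W[\varphi_j,\overline\Psi_j]\ne0 .
\]
Define
\[
c_j=\frac1{\sqrt{2\pi}\,|\alpha_j|},\qquad e_j=c_j\varphi_j,\qquad\cF_jf(k)=\int_0^\infty e_j(r,k)f(r)\,r\,dr .
\]

\begin{prop}\label{spec}
We have $c_j\simeq1/w_j(1/k)$ and $|(k\partial_k)^nc_j|\lesssim c_j$, and $c_j\alpha_j$ is a symbol. The map $\cF_j$ extends to a partial isometry whose initial space is the continuous subspace of $\cH_j$, and it turns $\cH_j$ into multiplication by $k^2$.
\end{prop}

\begin{proof}
Differentiate the Wronskian defining $\alpha$, and then evaluate it at $r=1/k$. Lemmas~\ref{reg} and~\ref{jost} give $|(k\partial_k)^n\alpha|\lesssim w(1/k)$. Next fix a small $\delta>0$. At $r=\delta/k$, Lemma~\ref{zero} and \eqref{reg1} give
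\[
w(1/k)\simeq|\varphi|_*\le2|\alpha||\Psi|_*\lesssim|\alpha| .
\]
These two bounds prove the first sentence.

For $\Re k,\Im k>0$, the resolvent $(\cH-k^2)^{-1}$ has the kernel
\[
\frac{\varphi(\min(r,s),k)\,\Psi(\max(r,s),k)}{W[\Psi,\varphi]}
\]
with respect to $s\,ds$. It extends continuously to $k>0$, where $W[\Psi,\varphi]=-2i\overline\alpha$. There its imaginary part is $\varphi(r)\varphi(s)/(4|\alpha|^2)=\frac\pi2e(r,k)e(s,k)$.

By Stone's formula, the spectral measure of $f\in C_c^\infty(0,\infty)$, restricted to positive energies $k^2$, is $|\cF_jf(k)|^2k\,dk$. The spectrum in $(-\infty,0]$ is countable and so carries no continuous part. The second sentence follows by polarization and density.
\end{proof}

In particular $c_1\simeq k\jap k$ and $c_2\simeq\ell(k)$. Only the second equation at low frequency requires more.

\begin{lemma}\label{low}
Let $k_0=1/200$. For $0<k\le k_0$ and $r\ge1$, both $\varphi_2$ and $U\varphi_2$ have the form
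\[
A(k)J_0(rk)+B(k)Y_0(rk)+\rho(r,k),\qquad|\partial_r^m\partial_k^n\rho|\lesssim e^{-r/2},
\]
with the same $A$ and $B$. Here $A=A_0-\frac2\pi B\log k$, and $A_0,B$ are even and holomorphic in $|k|<2k_0$. Moreover,
\begin{equation}\label{c2}
c_2=(A^2+B^2)^{-1/2}\quad(k\le k_0),\qquad|(k\partial_k)^nc_2|\lesssim c_2^2\quad(k>0,\ n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\frac\pi2Y_0(rk)=J_0(rk)\log k+N(r,k)$. Then $N-J_0(rk)\log r$ is an even entire function of $rk$, of exponential type one. With $V=U^2-1$, variation of constants gives
\[
\varphi_2=J_0(rk)+\int_0^r\big(N(r,k)J_0(sk)-J_0(rk)N(s,k)\big)V(s)\varphi_2(s,k)\,s\,ds .
\]
Let $k$ be complex with $|k|\le\epsilon=2k_0$, and let $r\ge1$. The function $y=\epsilon|\varphi_2|+|\varphi_2'|$ obeys $y'\le(\epsilon+1/r+|V|/\epsilon)y$. Hence $\varphi_2$, $J_0(rk)$, $N$ and all their $r$-derivatives are $O(e^{r/20})$.

Since $V=O(e^{-3r/4})$, we may write $\int_0^r=\int_0^\infty-\int_r^\infty$. This gives the expansion, with
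\[
A_0=1-\int_0^\infty NV\varphi_2\,s\,ds,\qquad B=\frac\pi2\int_0^\infty J_0(sk)V\varphi_2\,s\,ds .
\]
The tail integral and $(U-1)\varphi_2$ are holomorphic in $k$, and they are $O(e^{-r/2})$ with all their $r$-derivatives. Cauchy's estimates control the $k$-derivatives.

Comparing amplitudes as $r\to\infty$ yields the formula for $c_2$. The derivative bound follows for $k\le k_0$ because $(k\partial_k)^nA$ and $(k\partial_k)^nB$ are bounded when $n\ge1$. For $k\ge k_0$ it is contained in Proposition~\ref{spec}, since $c_2\simeq1$ there.
\end{proof}

\subsection{Proof of Theorem \ref{thmF}}
Write the polar decomposition of $\cB$ as $\cB=\cL^{1/2}\mathcal U$. Since $\ker\cL=0$, the partial isometry $\mathcal U$ maps $(\ker\bL)^\perp$ onto $L^2$, and it intertwines $\bL$ with $\cL$.

Let $\cF=\diag(\cF_1,\cF_2)$ and $\widetilde\cF=\cF\mathcal U$, and let $\widetilde\cF^{-1}$ be the adjoint of $\widetilde\cF$. Properties (i)--(iii) follow from Proposition~\ref{spec}. We also obtain
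\begin{equation}\label{root}
\jap k\tilde f=\cF\cB f\qquad\text{for }e^{i\theta}f\in H^1 .
\end{equation}
Integrating by parts for $f\in C_c^\infty(0,\infty)$ shows that the kernel is
\begin{equation}\label{E}
E=\frac1{\jap k}\cB^*\begin{pmatrix}e_1&0\\0&e_2\end{pmatrix}
=\frac1{\jap k}\begin{pmatrix}-(\partial_r+\frac{2-a}r)e_1&Ue_2\\Ue_1&-\partial_re_2\end{pmatrix}.
\end{equation}

For (iv), insert $e_j=c_j\varphi_j$ into \eqref{E}, and use $U\simeq r/\jap r$ together with
\[
-\partial_r\varphi_2=\frac1r\int_0^r(1-U^2)\varphi_2\,s\,ds+\frac{k^2}r\int_0^r\varphi_2\,s\,ds .
\]
These two integrals define $\sigma_4$ and $\sigma_5$, and \eqref{small2} follows from \eqref{reg2}. It implies \eqref{small} for three reasons. First, $k\partial_k=rk\cdot r^{-1}\partial_k$. Second, $c_1/(k\jap k)$ and $c_2/\ell$ are symbols. Third,
\[
1+k^2\jap r^2\log(2+r)\lesssim\jap k^2\big(1+(rk)^2\log(2+r)\big).
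\]

For (v), Lemma~\ref{jost} and Proposition~\ref{spec} show that on $\{rk\ge1\}$ each $e_j$ is a sum of two terms $e^{\pm irk}(rk)^{-1/2}$ times a symbol. This form is preserved by $k^{-1}\partial_r$ and by multiplication with $(2-a)/(rk)$. Since $\jap rU/r$ is a symbol, (v) follows from \eqref{E}.\qed

\begin{rem}\label{remfalse}
No continuous kernel with properties (i)--(iii) satisfies \eqref{small} with $r^{-1}\partial_k\phi_{2,2}$ bounded. Indeed, $E(r,k)E(s,k)^*$ is the spectral density of $\bL$, so it does not depend on the choice of $E$. By \eqref{E}, the squared length of the second row of $E(r,k)$, divided by $r^2$, tends to $\frac14\jap k^2c_2^2$ as $r\to0$.

The bound in question would give $\phi_{2,2}(r,k)-\phi_{2,2}(r,k')\to0$ as $r\to0$. Then $c_2$ would be a constant multiple of $\ell$. But by \eqref{c2}, $c_2^{-2}$ is a polynomial in $\log k$ up to $O(k^2\log^2k)$ as $k\to0$, whereas the expansion of $\ell^{-2}$ contains a nonzero multiple of $k\log^2k$.
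\end{rem}

\section{Transference Relations}\label{secT}

Let $E_j$ be the $j$th column of $E$. We use the weights
\[
\mu_1=1+\frac1k,\qquad\mu_2=1+\frac{c_2}k,\qquad\mu=\diag(\mu_1,\mu_2).
\]
By Proposition~\ref{spec} and \eqref{c2}, $|c_j'/c_j|\lesssim\mu_j$. Also $(k\jap{\log k})^{-1}\lesssim\mu_j\lesssim\mu_1$.

\subsection{Bounded kernels}
Call a kernel \emph{admissible} if it has the following two properties.
\begin{itemize}
\item On $\{rk\ge1\}$ it equals, up to $O((rk)^{-3/2})$, a finite sum of terms $e^{\pm irk}(rk)^{-1/2}\beta(r)\gamma(k)$ with $\beta$ and $\gamma$ bounded.
\item On $\{rk<1\}$ it is $O\big(1+c_2/(k\jap r)\big)$.
\end{itemize}
Admissibility is preserved under multiplication by a bounded function of $r$ alone or of $k$ alone. For matrices it is meant entrywise.

\begin{lemma}\label{adm}
An admissible kernel defines a bounded operator from $L^2(k\,dk)$ to $L^2(r\,dr)$.
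\end{lemma}

\begin{proof}
Extend the terms $e^{\pm irk}(rk)^{-1/2}\beta\gamma$ to the whole quadrant. They define bounded operators by Plancherel's theorem on $\R$. What remains is dominated by a multiple of
\[
\kappa(rk)+\mathbf 1_{\{rk<1,\ k<1\}}\frac1{\jap rk\jap{\log k}},\qquad\kappa(y)=\min(y^{-1/2},y^{-3/2}).
\]
Since $\kappa\in L^1(0,\infty)$, Schur's test with the weights $1/r$ and $1/k$ bounds the first term. The second term is square integrable on $\{r\le1\}$. On $\{r\ge1\}$, the substitutions $r=e^\tau$ and $k=e^{-\sigma}$ reduce it to the operator $g\mapsto\int_\tau^\infty g(\sigma)\,d\sigma/\sigma$. This is bounded on $L^2(0,\infty)$ by Hardy's inequality.
\end{proof}

Let $\cO$ be the space of functions on $\{rk\ge1\}$ spanned by
\[
e^{\pm irk}(rk)^{-1/2}\beta(r)\gamma(k)\qquad\text{and}\qquad e^{\pm irk}(rk)^{-3/2}\eta(r,k),
\]
where $\beta,\gamma,\eta$ are symbols. Its elements have the first property of admissible kernels. Define the operator
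\[
G=r+k^{-1}\partial_k\partial_r .
\]
The space $\cO$ is invariant under multiplication by $(rk)^{-1}$ and by symbols of one variable. It is also invariant under $k^{-1}\partial_r$, $r^{-1}\partial_k$ and $kG$. For the last of these, note that
\[
kG(e^{\pm irk}s)=e^{\pm irk}\big(\pm i(1+r\partial_r+k\partial_k)s+\partial_r\partial_ks\big).
\]
By Lemma~\ref{jost} and Proposition~\ref{spec}, $e_j\in\cO$. By \eqref{E}, the entries of $E$ then belong to $\cO$ as well.

\subsection{Weighted and smoothing estimates}

\begin{lemma}\label{weight}
If $z=\tilde f$ or $z=\cF f$, then
\begin{equation}\label{w1}
\|\partial_kz\|+\|\mu z\|\lesssim\|\jap rf\| .
\end{equation}
Moreover, for functions $h(s,r)$ with bounded support in $s$,
\begin{equation}\label{w2}
\Big\|\frac k{\jap k}\int e^{\mp is\jap k}\cF h(s)\,ds\Big\|\lesssim\|\jap rh\|_{L^2_sL^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be $E_j$ or $e_j$. By Lemma~\ref{adm} and duality, \eqref{w1} follows if $\jap r^{-1}\mu_jN$ and $\jap r^{-1}\partial_kN$ are admissible. On $\{rk\ge1\}$ both lie in $\cO$.

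On $\{rk<1\}$ let $d_1=rk$ and $d_2=1$. Then $c_jw_j(r)\simeq w_j(r)/w_j(1/k)\le d_j$, so \eqref{reg2} and \eqref{small2} give
\[
|N|\lesssim d_j,\qquad|\partial_kN|\lesssim(\mu_j+\jap r)d_j .
\]
This suffices, because $\jap r^{-1}\mu_1d_1\le2$ and $\jap r^{-1}\mu_2\le1+c_2/(k\jap r)$.

We have just seen that $|e_j|\lesssim(rk)^{-1/2}$ everywhere. Hence $\|\jap r^{-1}e_j(\cdot,k)\|^2\lesssim1/k$. Let $\check h(\omega)=\int e^{\mp is\omega}h(s)\,ds$. By Cauchy--Schwarz in $r$, the square of the left side of \eqref{w2} is at most a constant times
\[
\int_0^\infty\frac{k^2}{\jap k^2}\|\jap r\check h(\jap k)\|^2dk\le\int_1^\infty\|\jap r\check h(\omega)\|^2d\omega .
\]
Plancherel's theorem in time gives \eqref{w2}.
\end{proof}

\subsection{Comparison of the boosts}

\begin{lemma}\label{boost}
Let $v_0,v_1\in\operatorname{Ran}P_c$ and $t\in\R$, and put $X=\partial_k\tilde v_1+tk\tilde v_0$. For $m=0,1$, uniformly in $t$,
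\[
\|\partial_r^m(rv_1+t\partial_rv_0)\|_{L^2(r>1)}\lesssim\|\jap k^mX\|+\|\jap k^m\mu\tilde v_1\| .
\]
\end{lemma}

\begin{proof}
We first reduce to the case where $\tilde v_0$ and $\tilde v_1$ have compact support in $(0,\infty)$. Multiply both by $\chi_n(k)=\chi(n^{-1}\log k)$, where $\chi\in C_c^\infty(\R)$ equals one near zero. This replaces $X$ by $\chi_nX+\chi_n'\tilde v_1$, and $|\chi_n'|\lesssim(k\jap{\log k})^{-1}\lesssim\mu_j$. So the right side increases by at most a constant factor. The function on the left converges in distributions as $n\to\infty$, which justifies the reduction.

Now substitute $tk\tilde v_0=X-\partial_k\tilde v_1$ into $t\partial_rv_0=\int\partial_rE\,tk\tilde v_0\,dk$ and integrate by parts:
\begin{equation}\label{ibp}
rv_1+t\partial_rv_0=\int_0^\infty(k^{-1}\partial_rE)\,X\,k\,dk+\int_0^\infty(GE)\,\tilde v_1\,k\,dk .
\end{equation}
By Lemma~\ref{adm}, it remains to show that the restrictions to $\{r>1\}$ of
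\begin{equation}\label{kers}
\jap k^{-m}\partial_r^m(k^{-1}\partial_rE_j)\qquad\text{and}\qquad\jap k^{-m}\mu_j^{-1}\partial_r^mGE_j
\end{equation}
are admissible.

\smallskip
\noindent\emph{Case 1: $j=1$, or $k\ge k_0$.} Here $k\mu_j\gtrsim1$, so we may replace $\mu_j^{-1}$ by $k$. On $\{rk\ge1\}$ both kernels then lie in $\cO$. On $\{rk<1<r\}$ both are bounded. For $j=2$ this holds because the region is relatively compact. For $j=1$ it holds because \eqref{reg2} gives $|\partial_r^l\partial_k^nE_1|\lesssim r^{1-l}k^{1-n}$ there.

\smallskip
\noindent\emph{Case 2: $j=2$ and $k<k_0$.} By \eqref{E} and Lemma~\ref{low},
\[
E_2=\nu\Phi,\qquad\nu=\frac{c_2}{\jap k},\qquad\Phi=\begin{pmatrix}Z\\-\partial_rZ\end{pmatrix}+\rho,\qquad Z=AJ_0(rk)+BY_0(rk),
\]
where every derivative of $\rho$ is $O(e^{-r/2})$. We have
\[
GE_2=\nu G\Phi+\frac{\nu'}\nu\,k^{-1}\partial_rE_2,\qquad\nu\le k\mu_2,\qquad|\nu'/\nu|\lesssim\mu_2 .
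\]
So it suffices to show that $\partial_r^m(\nu k^{-1}\partial_r\Phi)$ and $\partial_r^m(kG\Phi)$ are admissible.

Bessel's equation says that $G$ annihilates $J_0(rk)$ and $Y_0(rk)$. Hence
\[
k^{-1}\partial_rZ=-AJ_1-BY_1,\qquad GZ=-A'J_1-B'Y_1,\qquad G\partial_rZ=\partial_rGZ-Z .
\]
By Lemma~\ref{low}, the coefficients $\nu A$, $kA$, $kA'$ are $O(1)$, and $\nu B$, $kB$, $kB'$ are $O(c_2)$. Our kernels are therefore finite sums of terms of the three types
\[
\gamma(k)\,\partial_r^nJ_l(rk),\qquad\gamma(k)c_2\,\partial_r^nY_l(rk),\qquad O(c_2k^{-1}e^{-r/4}),
\]
with $l\in\{0,1\}$ and $\gamma$ bounded.

The first two types are admissible, by Hankel's asymptotics for $rk\ge1$ and by the bounds $|\partial_r^nJ_l(rk)|\lesssim1$ and $|\partial_r^nY_l(rk)|\lesssim(rk)^{-1}$ for $rk<1<r$. The third type is $O(c_2/(k\jap r))$. For $rk\ge1$ it is also $O(re^{-r/4})=O((rk)^{-3/2})$. So it is admissible too.
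\end{proof}

\subsection{Proof of Theorem \ref{thmT}}
We may assume that the right side of \eqref{main} is finite. Fix $t$ and put
\[
v_0=P_cv(t),\qquad v_1=P_c\partial_tv(t),\qquad v_2=-\bL v_0,\qquad u_n=e^{i\theta}v_n .
\]
We shall bound the left side of \eqref{main} by $\mathcal D+\mathcal E$, where
\begin{align*}
\mathcal D&=\|\jap r\bL f_0\|+\|\jap r\cB f_1\|+\|\jap r\cB F\|_{L^1_s([0,t];L^2)}+\|s\jap r\cB F\|_{L^2_s([0,t];L^2)},\\
\mathcal E&=\|u_0\|_{H^2}+\|u_1\|_{H^1}+t\big(\|u_0\|_{W^{2,p}}+\|u_1\|_{W^{1,p}}\big).
\end{align*}
Both quantities are controlled by the right side of \eqref{main}. For $\mathcal D$, use \eqref{V0} and
\[
\|\jap r\cB f\|\lesssim\|\jap xe^{i\theta}f\|_{H^1}\lesssim\|\jap x\jap D(e^{i\theta}f)\| .
\]
The last inequality holds because multiplication by $\xi/\jap\xi$ or $1/\jap\xi$ is bounded on $H^1_\xi$. For $\mathcal E$, take real and imaginary parts in the identity $2e^{it\jap D}g_*=u_*-i\jap D^{-1}\partial_tu_*$.

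\smallskip
\noindent\emph{Step 1: the distorted profiles.} By \eqref{root} and Duhamel's formula,
\[
z_\pm:=e^{\mp it\jap k}\jap k(\tilde v_1\pm i\jap k\tilde v_0)=\cF\cB f_1\pm i\widetilde\cF\bL f_0+\int_0^te^{\mp is\jap k}\cF\cB F(s)\,ds .
\]
When $\partial_k$ falls on the exponential in the integral, we apply \eqref{w2} with $h=s\mathbf 1_{[0,t]}\cB F$. All other terms are covered by \eqref{w1}. Thus $\|\partial_kz_\pm\|+\|\mu z_\pm\|\lesssim\mathcal D$.

Let $X_n=\partial_k\tilde v_{n+1}+tk\tilde v_n$ for $n=0,1$. Since $\tilde v_2=-\jap k^2\tilde v_0$, the definition of $z_\pm$ gives
\[
e^{\pm it\jap k}z_\pm=\jap k\tilde v_1\mp i\tilde v_2,\qquad
e^{\pm it\jap k}\partial_kz_\pm=\jap kX_0+\frac k{\jap k}\tilde v_1\mp iX_1 .
\]
Adding and subtracting, we obtain
\[
\|\jap kX_0\|+\|\jap k\mu\tilde v_1\|+\|X_1\|+\|\mu\tilde v_2\|\lesssim\mathcal D .
\]
Lemma~\ref{boost}, applied to the pairs $(v_0,v_1)$ and $(v_1,v_2)$, now yields
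\begin{equation}\label{radial}
\sum_{m=0,1}\|\partial_r^m(rv_1+t\partial_rv_0)\|_{L^2(r>1)}+\|rv_2+t\partial_rv_1\|_{L^2(r>1)}\lesssim\mathcal D .
\end{equation}

\smallskip
\noindent\emph{Step 2: the flat profiles.} Differentiate $\hat g_*$ and use $\jap Dx\jap D=x(1-\Delta)-\nabla$. This shows that $2ie^{it\jap\xi}\jap\xi^2\nabla_\xi\hat g_*$ is the Fourier transform of
\[
-i\jap D(x\partial_tu_*+t\nabla u_*)-\big(x(\Delta-1)u_*+t\nabla\partial_tu_*\big)-2\nabla u_*+i\nabla\jap D^{-1}\partial_tu_* .
\]
By \eqref{V0} we have $(\Delta-1)u_0=u_2+\mathbf V_0u_0$, and $x\mathbf V_0$ is bounded. Therefore
\begin{equation}\label{flat}
\sum_*\|\jap\xi^2\nabla_\xi\hat g_*\|\lesssim\|xu_1+t\nabla u_0\|_{H^1}+\|xu_2+t\nabla u_1\|+\mathcal E .
\end{equation}
On the disc $\{r<2\}$, the two norms on the right are $O(\mathcal E)$ by H\"older's inequality. On $\{r>1\}$ we use the polar frame $\mathbf e_r,\mathbf e_\theta$, in which
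\[
xu_{n+1}+t\nabla u_n=e^{i\theta}(rv_{n+1}+t\partial_rv_n)\,\mathbf e_r+\frac{it}r\,u_n\,\mathbf e_\theta .
\]
The radial terms contribute $O(\mathcal D)$ by \eqref{radial}. The angular terms contribute $O(\mathcal E)$, because $\|\jap x^{-1}f\|\lesssim_p\|f\|_{L^p}$ for $2\le p<\infty$. So the right side of \eqref{flat} is $O(\mathcal D+\mathcal E)$, which proves \eqref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AGG} A.~Alonso-Izquierdo, W.~Garc\'ia Fuertes and J.~Mateos Guilarte, \emph{A note on BPS vortex bound states}, arXiv:1509.06632.

\bibitem{CKMW} K.~Chadan, N.~N.~Khuri, A.~Martin and T.~T.~Wu, \emph{Bound states in one and two spatial dimensions}, arXiv:math-ph/0208011.

\bibitem{CGV} S.~Cuccagna, V.~Georgiev and N.~Visciglia, \emph{Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential}, Comm. Pure Appl. Math. \textbf{67} (2014), 957--981.

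\bibitem{Deift} P.~Deift, \emph{Applications of a commutation formula}, Duke Math. J. \textbf{45} (1978), 267--310.

\bibitem{DK} R.~Donninger and J.~Krieger, \emph{A vector field method on the distorted Fourier side and decay for wave equations with potentials}, Mem. Amer. Math. Soc. \textbf{241} (2016), no.~1142.

\bibitem{GZ} F.~Gesztesy and M.~Zinchenko, \emph{On spectral theory for Schr\"odinger operators with strongly singular potentials}, Math. Nachr. \textbf{279} (2006), 1041--1082.

\bibitem{HKT} M.~Holzleitner, A.~Kostenko and G.~Teschl, \emph{Dispersion estimates for spherical Schr\"odinger equations with critical angular momentum}, arXiv:1611.05210.

\bibitem{JT} A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, Boston, 1980.

\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

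\bibitem{KST} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. \textbf{171} (2008), 543--615.

\bibitem{KSW} J.~Krieger, W.~Schlag and K.~Widmayer, \emph{The cubic NLS on the line with an inverse square potential}, arXiv:2508.01919.

\bibitem{I} J.~L\"uhrmann, J.~M.~Palacios, F.~Pusateri, W.~Schlag and S.~Shahshahani, \emph{Asymptotic stability of the degree-one vortex in the abelian Yang-Mills-Higgs model: Spectral Theory and Numerics}, arXiv:2608.10608.

\bibitem{II} J.~L\"uhrmann, J.~M.~Palacios, F.~Pusateri, W.~Schlag and S.~Shahshahani, \emph{Asymptotic stability of the degree-one vortex in the abelian Yang-Mills-Higgs model: Linear Theory}, arXiv:2608.10609.

\bibitem{III} J.~L\"uhrmann, J.~M.~Palacios, F.~Pusateri, W.~Schlag and S.~Shahshahani, \emph{Asymptotic stability of the degree-one vortex in the abelian Yang-Mills-Higgs model}, arXiv:2608.10610.

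\bibitem{Ohashi} K.~Ohashi, \emph{Small winding-number expansion: vortex solutions at critical coupling}, arXiv:1507.06130.

\bibitem{Seto} N.~Set\^o, \emph{Bargmann's inequalities in spaces of arbitrary dimension}, Publ. Res. Inst. Math. Sci. \textbf{9} (1974), 429--461.

\bibitem{Stewart} G.~Stewart, \emph{Asymptotics for the cubic 1D NLS with a slowly decaying potential}, arXiv:2408.03391.

\end{thebibliography}

\end{document}
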